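\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}^{b}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title[Koszul and Ringel dualities]{Koszul and Ringel dualities
for balanced quasi-hereditary algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Mazorchuk's theorem that balanced
quasi-hereditary algebras are Koszul and form a class on which the
Koszul and Ringel dualities act and commute. The proof rests on one
symmetric observation: a derived equivalence which preserves standard
modules, and shifts the grading as Koszul duality does, must
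interchange simple and tilting modules.
\end{abstract}

\section{Introduction}\label{s1}

A positively graded quasi-hereditary algebra $A$ has two companions.
Homomorphisms between its tilting modules form the Ringel dual $R(A)$
(\cite{Ri}), and extensions between its simple modules form the Koszul
dual $E(A)$. \'Agoston, Dlab and Luk\'acs \cite{ADL} proved that $E(A)$
is again quasi-hereditary if $A$ is standard Koszul. One may then try
to compare $R(E(A))$ with $E(R(A))$.

Call $A$ {\em balanced} if the tilting coresolutions of its standard
modules and the tilting resolutions of its costandard modules can be
chosen linear. Mazorchuk and Ovsienko \cite{MO} showed that the two
dualities commute on balanced algebras subject to an extra positivity
condition. Mazorchuk \cite{Ma1} removed that condition and obtained the
following theorem, which he extended to standardly stratified algebras
in \cite{Ma2}.

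\begin{theorem}[\cite{Ma1}]\label{thm1}
Let $A$ be a balanced quasi-hereditary algebra.
\begin{enumerate}[(i)]
\item\label{t1} $A$ is both Koszul and standard Koszul.
\item\label{t2} Each of $A$, $R(A)$, $E(A)$, $E(R(A))$, $R(E(A))$ is
a balanced quasi-hereditary algebra.
\item\label{t3} In the derived category, each simple $A$-module is
isomorphic to a linear complex of tilting modules.
\item\label{t4} The graded quasi-hereditary algebras $R(E(A))$ and
$E(R(A))$ are isomorphic.
\end{enumerate}
\end{theorem}

The proof in \cite{Ma1} first obtains \eqref{t3} by comparing two
tilting complexes for each simple module, and deduces \eqref{t1}. It
then realizes $E(R(A))$-modules as linear complexes of tilting modules.
In this abelian category it finds the standard, costandard and tilting
objects, one family at a time, and studies their resolutions with the
help of \cite{MOS}.

Here all four claims come from a single statement. We index graded
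extension spaces by two integers $a,b$, chosen so that Koszul duality
swaps them. Positivity of the grading gives vanishing for $b>0$, while
tilting modules are characterized by vanishing for $a>0$. Hence an
equivalence which swaps $a$ with $b$ and preserves standard modules
takes simple modules to tilting modules. So does its inverse, and
everything in Theorem~\ref{thm1} can be read off from this
(Proposition~\ref{prop5}). In particular, the complexes in \eqref{t3}
need no separate construction: they are images of composition series.
We do not need the abelian category of linear complexes, the uniqueness
of minimal tilting complexes, or a homological criterion for
quasi-heredity. The only inputs are the basic theory of quasi-hereditary
algebras and the derived equivalences of Ringel and Koszul duality, all
of which are also inputs of \cite{Ma1}.

Several ingredients have earlier sources. That the composite duality
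preserves standard and costandard modules, and exchanges simple and
tilting ones, is a conclusion of \cite{MO,Ma1}. The same pattern is
familiar for flag varieties (\cite{BG,BY,AR}). Lemma~\ref{lem2} is
essentially in \cite{MO,Ma1}. Lemma~\ref{lem3} is the usual
decomposition along dual exceptional sequences (\cite{Bo}; see
\cite{BB} for their role in highest weight categories).
Proposition~\ref{prop4} is due to \cite{ADL}, and our argument for it
is in the spirit of \cite{CPS2}. For the recognition of tilting objects
by vanishing conditions, compare \cite{Be}. We prove all of these
statements below. Our contribution is Proposition~\ref{prop5}, with its
weak and symmetric hypothesis, and the reduction of the theorem to it.

Section~\ref{s2} fixes notation and states the background we use.
Section~\ref{s3} contains the proof, and Section~\ref{s4} illustrates it.

\section{Graded quasi-hereditary algebras}\label{s2}

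We work over an algebraically closed field $\Bbbk$. Algebras and (left)
modules are finite-dimensional and $\mathbb{Z}$-graded, homomorphisms
have degree zero, and functors are $\Bbbk$-linear. Let $A$ be
{\em positively graded}, that is, $A=\bigoplus_{i\geq 0}A_i$ and
$A_0=\bigoplus_{\lambda\in\Lambda}\Bbbk e_\lambda$ for orthogonal
idempotents $e_\lambda$, $\lambda\in\Lambda=\{1,\dots,n\}$. Let
$L(\lambda)$ be the simple module for $e_\lambda$ in degree $0$, with
projective cover $P(\lambda)$ and injective envelope $I(\lambda)$.

The bounded derived category $\D(A)$ of graded modules has the
homological shift $[1]$ and the grading shift $\sh{1}$, where
$(M\sh{j})_i=M_{i+j}$. For $a,b\in\mathbb{Z}$ we put
\[
Y\{a\}=Y\sh{-a}[a],\qquad
\h^{a,b}(X,Y)=\mathrm{Hom}_{\D(A)}(X,Y\{a\}\sh{b}).
\]
For modules, $\h^{a,b}(M,N)=\mathrm{ext}^a_A(M,N\sh{b-a})$. If $M$
lives in degrees $\geq 0$, then the $a$-th term of its minimal
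projective resolution lives in degrees $\geq a$. Therefore
\begin{equation}\label{eq1}
\h^{a,b}(M,N)=0\quad\text{if $b>0$, $M_{<0}=0$ and $N_{>0}=0$.}
\end{equation}

The algebra $A$ is {\em quasi-hereditary} if each $P(\lambda)$ has a
quotient $\Delta(\lambda)$, the {\em standard module}, with two
properties. First, the kernel of $P(\lambda)\to\Delta(\lambda)$ is
filtered by shifts of $\Delta(\mu)$, $\mu>\lambda$. Second,
$L(\lambda)$ occurs once in $\Delta(\lambda)$ and the other composition
factors are shifts of $L(\mu)$, $\mu<\lambda$. The {\em costandard}
submodules $\nabla(\lambda)\subset I(\lambda)$ have the dual properties.
We state everything for the natural order on $\Lambda$; the opposite
order is covered by relabelling. We use the following classical facts
(\cite{CPS1,DR,Ri}; see \cite[Section~5]{MO} for the gradings).

\begin{enumerate}[(Q1)]
\item $A$ has finite global dimension. For an injective module $I$,
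let $I_{\leq\mu}$ be its largest submodule whose composition factors
have labels $\leq\mu$. Then $I_{\leq\mu}/I_{\leq\mu-1}$ is a direct sum
of shifts of $\nabla(\mu)$.
\item The space $\h^{a,b}(\Delta(\mu),\nabla(\lambda))$ is $\Bbbk$ if
$\lambda=\mu$ and $a=b=0$, and is zero otherwise. When $\lambda\leq\mu$,
the same holds for $\h^{a,b}(\Delta(\mu),L(\lambda))$ and for
$\h^{a,b}(L(\lambda),\nabla(\mu))$.
\item A module $M$ has a costandard filtration if and only if all
$\h^{1,b}(\Delta(\mu),M)$ vanish, and dually for standard filtrations.
It is {\em tilting} if it has both. The indecomposable tilting modules
are the shifts of modules $T(\lambda)$ with
$\Delta(\lambda)\hookrightarrow T(\lambda)\twoheadrightarrow
\nabla(\lambda)$. Here $L(\lambda)$ occurs once in $T(\lambda)$, and
the other composition factors have smaller labels.
\item $\Delta(\lambda)$ has a minimal tilting coresolution, which is a
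direct summand of any other. It is finite, starts with $T(\lambda)$,
and all its cokernels have standard filtrations. The dual statement
holds for $\nabla(\lambda)$.
\end{enumerate}
Tilting modules have no higher extensions between them, so morphisms in
$\D(A)$ between bounded complexes of tilting modules are given by chain
maps (\cite[Chapter~III, Lemma~2.1]{Ha}). We write $L,\Delta,\nabla,T$
for the direct sums over $\lambda\in\Lambda$, and add the algebra as a
subscript when needed.

A complex of tilting modules is {\em linear} if its term in position $k$
is a direct sum of modules $T(\lambda)\sh{k}$, for every $k$. Linear
complexes of projective or injective modules are defined in the same
way. The algebra $A$ is {\em Koszul} if $L$ has a linear projective
resolution. It is {\em standard Koszul} if $\Delta$ has a linear
projective resolution and $\nabla$ has a linear injective coresolution.
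Looking at minimal (co)resolutions, one sees that
\begin{align*}
A\text{ is Koszul}&\iff \h^{a,b}(L,L)=0\text{ for }b\neq 0,\\
A\text{ is standard Koszul}&\iff
\h^{a,b}(\Delta,L)=\h^{a,b}(L,\nabla)=0\text{ for }b\neq 0.
\end{align*}

The {\em Ringel dual} of $A$ and, for Koszul $A$, the {\em Koszul dual}
are the graded algebras
\begin{equation}\label{eq2}
R(A)=\Big(\bigoplus_{b}\h^{0,b}(T,T)\Big)^{\mathrm{op}},\qquad
E(A)=\Big(\bigoplus_{a}\h^{a,0}(L,L)\Big)^{\mathrm{op}},
\end{equation}
where the products are given by composition. The algebra $R(A)$ is
quasi-hereditary for the opposite order, but its grading need not be
positive. The derived functors of $\mathrm{Hom}_A(T,-)$ and
$\mathrm{Hom}_A(-,T)^*$, with their natural gradings, are equivalences
$\mathrm{F},\mathrm{G}:\D(A)\to\D(R(A))$ (\cite{Ri,Ha}). They commute
with $\sh{1}$ and satisfy
\begin{equation}\label{eq3}
\begin{aligned}
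\mathrm{F}T(\lambda)&\cong P_{R(A)}(\lambda),&
\mathrm{F}\nabla(\lambda)&\cong\Delta_{R(A)}(\lambda),\\
\mathrm{G}T(\lambda)&\cong I_{R(A)}(\lambda),&
\mathrm{G}\Delta(\lambda)&\cong\nabla_{R(A)}(\lambda).
\end{aligned}
\end{equation}

Call a triangle equivalence $\Theta:\D(A)\to\D(B)$ {\em twisted} if
there is an isomorphism of functors
$\Theta\circ\sh{1}\cong\{1\}\circ\Theta$. Since $[1]=\sh{1}\{1\}$, we
then also have $\Theta\circ\{1\}\cong\sh{1}\circ\Theta$. Thus
$\Theta^{-1}$ is twisted too, and
\begin{equation}\label{eq4}
\h^{a,b}(\Theta X,\Theta Y)\cong\h^{b,a}(X,Y).
\end{equation}
If $A$ is Koszul of finite global dimension, then $E(A)$ is
finite-dimensional and positively graded. In this case, by
\cite[Theorems~2.10.1, 2.12.5 and 2.12.6]{BGS}, there is a twisted
equivalence
\[
\mathrm{K}_A:\D(A)\to\D(E(A))\quad\text{with}\quad
\mathrm{K}_AL(\lambda)\cong P_{E(A)}(\lambda).
\]

\section{The main result}\label{s3}

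In this section $A$ and $B$ denote positively graded quasi-hereditary
algebras. We begin by moving the hypothesis of Theorem~\ref{thm1} to
the Ringel dual.

\begin{lemma}\label{lem2}
If $A$ is balanced, then $R(A)$ is positively graded and standard Koszul.
\end{lemma}

\begin{proof}
For positivity we must exclude non-zero non-invertible maps
$f:T(\lambda)\to T(\mu)\sh{j}$ with $j\leq 0$. Suppose that there is
one, and choose it with $j$ minimal.

Assume that $\lambda\geq\mu$. Then $f$ kills the line
$e_\lambda T(\lambda)$. Indeed, otherwise $\mu=\lambda$, $j=0$, and $f$
is a non-nilpotent, hence invertible, endomorphism of $T(\lambda)$. So
$f$ kills $\Delta(\lambda)$. Let
$0\to\Delta(\lambda)\to T(\lambda)\overset{d}{\to}X$ be the start of the
minimal tilting coresolution. The cokernel of $d$ has a standard
filtration, so $f$ factors through $d$. By linearity, $X$ is a sum of
modules $T(\nu)\sh{1}$, and we obtain a non-zero map
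$T(\nu)\to T(\mu)\sh{j-1}$. It is not invertible as $j-1\neq 0$, which
contradicts the choice of $j$. If $\lambda<\mu$, the dual argument with
the resolution of $\nabla(\mu)\sh{j}$ gives a non-zero map
$T(\lambda)\to T(\nu)\sh{j-1}$ and the same contradiction.

By \eqref{eq3}, $\mathrm{F}$ turns the linear tilting resolution of
$\nabla$ into a linear projective resolution of $\Delta_{R(A)}$.
Likewise, $\mathrm{G}$ turns the linear tilting coresolution of $\Delta$
into a linear injective coresolution of $\nabla_{R(A)}$.
\end{proof}

\begin{lemma}\label{lem3}
For every $X\in\D(A)$ there are distinguished triangles
$X_{\mu-1}\to X_\mu\to N_\mu\to X_{\mu-1}[1]$, $\mu\in\Lambda$, with
$X_0=0$, $X_n\cong X$ and
\[
N_\mu\cong\bigoplus_{a,b}
\h^{a,b}(\Delta(\mu),X)\otimes_\Bbbk\nabla(\mu)\{-a\}\sh{-b}.
\]
\end{lemma}

\begin{proof}
Represent $X$ by a bounded complex $I^\bullet$ of injective modules,
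and put $X_\mu=I^\bullet_{\leq\mu}$ and $N_\mu=X_\mu/X_{\mu-1}$. By (Q1),
the terms of $N_\mu$ are sums of shifts of $\nabla(\mu)$. The only maps
between such shifts are the scalar endomorphisms. Hence $N_\mu$ splits
like a complex of graded vector spaces, and is isomorphic in $\D(A)$ to
a sum of objects $\nabla(\mu)\{-a\}\sh{-b}$. By (Q2), the multiplicities
are the dimensions of $\h^{a,b}(\Delta(\mu),N_\mu)$. Also by (Q2), all
$\h^{a,b}(\Delta(\mu),N_\nu)$ with $\nu\neq\mu$ vanish, so
$\h^{a,b}(\Delta(\mu),N_\mu)\cong\h^{a,b}(\Delta(\mu),X)$.
\end{proof}

\begin{proposition}\label{prop4}
If $A$ is standard Koszul, then $A$ is Koszul and $E(A)$ is
quasi-hereditary for the opposite order, with standard modules
$\mathrm{K}_A\nabla(\lambda)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem3} to $X=L(\lambda)$. By (Q2), we have $N_\mu=0$
for $\mu>\lambda$ and $N_\lambda\cong\nabla(\lambda)$. Since
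$\h^{a,b}(\Delta,L)=0$ for $b\neq 0$, each $N_\mu$ is a sum of objects
$\nabla(\mu)\{-a\}$. Since $\h^{a,b}(L,\nabla)=0$ for $b\neq 0$, the
triangles now give $\h^{a,b}(L,L(\lambda))=0$ for $b\neq 0$. So $A$ is
Koszul.

Put $M(\mu)=\mathrm{K}_A\nabla(\mu)$. By \eqref{eq4},
\[
\h^{a,b}(P_{E(A)}(\nu),M(\mu))\cong\h^{b,a}(L(\nu),\nabla(\mu)).
\]
This vanishes for $a\neq 0$, so $M(\mu)$ is a module. For $a=0$ it is
the space $e_\nu M(\mu)_b$. By (Q2), $L_{E(A)}(\mu)$ therefore occurs
once in $M(\mu)$, and the other composition factors have labels
$\nu>\mu$. Each $\mathrm{K}_AN_\mu$ is a sum of modules $M(\mu)\sh{-a}$,
so $\mathrm{K}_A$ turns our triangles into short exact sequences of
modules. They show that $P_{E(A)}(\lambda)\cong\mathrm{K}_AL(\lambda)$
maps onto $M(\lambda)$, with kernel filtered by shifts of $M(\mu)$,
$\mu<\lambda$. This is the definition of quasi-heredity for the opposite
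order.
\end{proof}

Suppose that $A$ and $B$ are quasi-hereditary for the same order on
$\Lambda$. A {\em mirror} from $A$ to $B$ is a twisted equivalence
$\Theta:\D(A)\to\D(B)$ such that
$\Theta\Delta_A(\lambda)\cong\Delta_B(\lambda)$ for all $\lambda$. The
inverse of a mirror is again a mirror.

\begin{proposition}\label{prop5}
Let $\Theta$ be a mirror from $A$ to $B$.
\begin{enumerate}[(a)]
\item\label{p1} For every $\lambda$, we have
$\Theta\nabla_A(\lambda)\cong\nabla_B(\lambda)$,
$\Theta L_A(\lambda)\cong T_B(\lambda)$ and
$\Theta T_A(\lambda)\cong L_B(\lambda)$.
\item\label{p2} Both algebras are Koszul, standard Koszul and balanced.
Their simple modules are isomorphic to linear complexes of tilting
modules.
\item\label{p3} There is an isomorphism $E(A)\cong R(B)$ of graded
algebras which preserves each $e_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{p1} By \eqref{eq4} and (Q2), the space
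$\h^{a,b}(\Delta_B(\mu),\Theta\nabla_A(\lambda))$ is $\Bbbk$ for
$\mu=\lambda$ and $a=b=0$, and is zero otherwise. Lemma~\ref{lem3} gives
$\Theta\nabla_A(\lambda)\cong\nabla_B(\lambda)$.

Let $Y=\Theta L_A(\lambda)$. For $a>0$, \eqref{eq4} and \eqref{eq1} give
\begin{align*}
\h^{a,b}(\Delta_B,Y)&\cong\h^{b,a}(\Delta_A,L_A(\lambda))=0,\\
\h^{a,b}(Y,\nabla_B)&\cong\h^{b,a}(L_A(\lambda),\nabla_A)=0.
\end{align*}
Projective modules have standard filtrations, so the first line shows
that $Y$ has no cohomology in positive positions. Injective modules have
costandard filtrations, so the second line shows that it has none in
negative positions. Thus $Y$ is a module, and it is tilting by (Q3).

As $Y$ is indecomposable, $Y\cong T_B(\nu)\sh{j}$ for some $\nu$ and
$j$. The non-zero map $\Delta_A(\lambda)\to L_A(\lambda)$ yields a
non-zero map $\Delta_B(\lambda)\to Y$, so $\lambda\leq\nu$. The
inclusion $\Delta_B(\nu)\sh{j}\subset Y$ yields
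$\h^{-j,0}(\Delta_A(\nu),L_A(\lambda))\neq 0$, so $\nu=\lambda$ and
$j=0$ by (Q2). This proves the second isomorphism. The third is the
second one for $\Theta^{-1}$.

\eqref{p2} By symmetry, it suffices to treat $A$. Let
$M\in\{L_A,\Delta_A\}$ and $N\in\{L_A,\nabla_A\}$. By \eqref{p1},
$\Theta M$ has a standard filtration and $\Theta N$ has a costandard
filtration. Hence $\h^{a,b}(M,N)\cong\h^{b,a}(\Theta M,\Theta N)=0$ for
$b\neq 0$. So $A$ is Koszul and standard Koszul.

The functor $\Theta^{-1}$ takes the simple module $L_B(\mu)\sh{-k}$,
which lives in degree $k$, to $T_A(\mu)\sh{k}$ placed in position $k$.
An extension of two bounded complexes $\mathcal{X}^\bullet$ and
$\mathcal{Z}^\bullet$ of tilting modules is the cone of a chain map
$\mathcal{Z}^\bullet[-1]\to\mathcal{X}^\bullet$, so it has terms
$\mathcal{X}^k\oplus\mathcal{Z}^k$. By induction on length,
$\Theta^{-1}$ thus takes any $B$-module $V$ to a linear complex of
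tilting modules, whose term in position $k$ is
\[
\bigoplus_{\mu}e_\mu V_k\otimes_\Bbbk T_A(\mu)\sh{k}.
\]
For $V=T_B(\lambda)$ this complex represents $L_A(\lambda)$. For
$V=\Delta_B(\lambda)$ it lives in positions $\geq 0$, so it is a
coresolution of $\Delta_A(\lambda)$. For $V=\nabla_B(\lambda)$ it lives
in positions $\leq 0$, so it is a resolution of $\nabla_A(\lambda)$.

\eqref{p3} The equivalence $\Theta$ takes $L_A(\lambda)$ to
$T_B(\lambda)$ and intertwines the functors $\{1\}$ and $\sh{1}$. It
therefore identifies $\bigoplus_a\mathrm{Hom}(L_A,L_A\{a\})$ with
$\bigoplus_a\mathrm{Hom}(T_B,T_B\sh{a})$, respecting degrees,
composition and the idempotents $e_\lambda$. Now use \eqref{eq2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem2}, Proposition~\ref{prop4} applies to $R(A)$. So
$E(R(A))$ is quasi-hereditary for the natural order and, by \eqref{eq3},
\[
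\mathrm{K}_{R(A)}\circ\mathrm{G}\quad\text{is a mirror from $A$ to $E(R(A))$.}
\]
Proposition~\ref{prop5} gives \eqref{t1} and \eqref{t3}, and shows that
$E(R(A))$ is balanced.

By \eqref{t1}, Proposition~\ref{prop4} now applies to $A$ itself. So
$E(A)$, like $R(A)$, is quasi-hereditary for the opposite order and, by
\eqref{eq3},
\[
\mathrm{K}_{A}\circ\mathrm{F}^{-1}\quad\text{is a mirror from $R(A)$ to $E(A)$.}
\]
Proposition~\ref{prop5} shows that $R(A)$ and $E(A)$ are balanced, and
gives a graded isomorphism $E(R(A))\cong R(E(A))$ preserving each
$e_\lambda$. Both sides are quasi-hereditary for the natural order,
which proves \eqref{t4}. In particular, $R(E(A))$ is balanced as well,
and \eqref{t2} follows.
\end{proof}

\begin{remark}
The proof also yields a characterization: a positively graded
quasi-hereditary algebra is balanced if and only if it is the source of
a mirror.
\end{remark}

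\section{Examples}\label{s4}

\begin{example}
Let $A$ be a Koszul quasi-hereditary algebra whose costandard modules
are simple. Then $T(\lambda)=\Delta(\lambda)=P(\lambda)$, so $A$ is
balanced and $R(A)\cong A$. Here $\mathrm{F}$ is the identity, and the
second mirror in the proof of Theorem~\ref{thm1} is just
$\mathrm{K}_A$. The complexes in Theorem~\ref{thm1}\eqref{t3} are the
linear projective resolutions of the simple modules.
\end{example}

\begin{example}
Let $A_{p,q}$ be given by the quiver with $p$ arrows $1\to 2$ and $q$
arrows $2\to 1$, all of degree one, modulo all paths $2\to 1\to 2$. The
case $p=q$ appears in \cite[Section~4]{Ma1}. We have $T(1)=L(1)$ and
exact sequences
\begin{gather*}
0\to\Delta(2)\to T(2)\to T(1)\sh{1}^{\oplus p}\to 0,\\
0\to T(1)\sh{-1}^{\oplus q}\to T(2)\to\nabla(2)\to 0,
\end{gather*}
so $A_{p,q}$ is balanced. The mirror from $A_{p,q}$ to
$B=E(R(A_{p,q}))$ turns these sequences, after rotation of the
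triangles, into
\begin{gather*}
0\to L_B(1)\sh{-1}^{\oplus p}\to\Delta_B(2)\to L_B(2)\to 0,\\
0\to L_B(2)\to\nabla_B(2)\to L_B(1)\sh{1}^{\oplus q}\to 0.
\end{gather*}
Here $\Delta_B(2)=Be_2$ and $\nabla_B(2)=(e_2B)^*$, and the ideal
$Be_2B\cong Be_2\otimes_\Bbbk e_2B$ has codimension one. Hence
$B\cong A_{q,p}$.
\end{example}

\begin{thebibliography}{CPS2}

\bibitem[AR]{AR} P.~Achar, S.~Riche, Modular perverse sheaves on flag
varieties II: Koszul duality and formality. Duke Math. J. 165 (2016),
161--215.

\bibitem[ADL]{ADL} I.~\'Agoston, V.~Dlab, E.~Luk\'acs, Quasi-hereditary
extension algebras. Algebr. Represent. Theory 6 (2003), 97--117.

\bibitem[BG]{BG} A.~Beilinson, V.~Ginzburg, Wall-crossing functors and
$\mathcal{D}$-modules. Represent. Theory 3 (1999), 1--31.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel, Koszul duality
patterns in representation theory. J. Amer. Math. Soc. 9 (1996),
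473--527.

\bibitem[Be]{Be} R.~Bezrukavnikov, Cohomology of tilting modules over
quantum groups and $t$-structures on derived categories of coherent
sheaves. Invent. Math. 166 (2006), 327--357.

\bibitem[BY]{BY} R.~Bezrukavnikov, Z.~Yun, On Koszul duality for
Kac--Moody groups. Represent. Theory 17 (2013), 1--98.

\bibitem[BB]{BB} A.~Bodzenta, A.~Bondal, Highest weight categories via
pairs of dual exceptional sequences. Preprint, arXiv:2601.22004.

\bibitem[Bo]{Bo} A.~Bondal, Representations of associative algebras and
coherent sheaves. Math. USSR-Izv. 34 (1990), 23--42.

\bibitem[CPS1]{CPS1} E.~Cline, B.~Parshall, L.~Scott, Finite-dimensional
algebras and highest weight categories. J. Reine Angew. Math. 391
(1988), 85--99.

\bibitem[CPS2]{CPS2} E.~Cline, B.~Parshall, L.~Scott, The homological
dual of a highest weight category. Proc. London Math. Soc. (3) 68
(1994), 294--316.

\bibitem[DR]{DR} V.~Dlab, C.~M.~Ringel, The module theoretical approach
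to quasi-hereditary algebras. In: London Math. Soc. Lecture Note Ser.
168, Cambridge Univ. Press, 1992, 200--224.

\bibitem[Ha]{Ha} D.~Happel, Triangulated categories in the
representation theory of finite-dimensional algebras. London Math. Soc.
Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem[Ma1]{Ma1} V.~Mazorchuk, Koszul duality for stratified algebras
I. Quasi-hereditary algebras. arXiv:0810.3479.

\bibitem[Ma2]{Ma2} V.~Mazorchuk, Koszul duality for stratified algebras
II. Standardly stratified algebras. J. Aust. Math. Soc. 89 (2010),
23--49.

\bibitem[MO]{MO} V.~Mazorchuk, S.~Ovsienko, A pairing in homology and
the category of linear complexes of tilting modules for a
quasi-hereditary algebra. With an appendix by C.~Stroppel. J. Math.
Kyoto Univ. 45 (2005), 711--741.

\bibitem[MOS]{MOS} V.~Mazorchuk, S.~Ovsienko, C.~Stroppel, Quadratic
duals, Koszul dual functors, and applications. Trans. Amer. Math. Soc.
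361 (2009), 1129--1172.

\bibitem[Ri]{Ri} C.~M.~Ringel, The category of modules with good
filtrations over a quasi-hereditary algebra has almost split sequences.
Math. Z. 208 (1991), 209--223.

\end{thebibliography}

\end{document}
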